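# Complexity of Secure Sets on Sparse Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A set $S$ of vertices is secure if, for every $X\subseteq S$, at least half of the closed neighborhood of $X$ lies in $S$. Bliem and Woltran proved that finding a smallest non-empty secure set is $\Sigma_2^P$-complete, and that it is W[1]-hard and in XP when parameterized by treewidth. We strengthen both results. First, it is $\Sigma_2^P$-hard even to approximate the minimum size within a factor $n^{1-\varepsilon}$. This holds on planar bipartite graphs and on bipartite graphs of bounded degree. Second, we show that the problem at treewidth $w$ is equivalent to satisfiability at treewidth $\Theta(2^w\log n)$. Consequently, the best exponent of $n$ is $\Theta(2^w)$ if and only if satisfiability needs time exponential in the treewidth. We also prove a conditional lower bound with the same base 2 for treedepth.

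## 1 Introduction

Alliances in graphs model groups whose members protect each other against their neighbors. Brigham, Dutton and Hedetniemi [5] introduced a version in which many members may be attacked at once. They call a vertex set $S$ *secure* if $|N[X]\cap S|\ge |N[X]\setminus S|$ for all $X\subseteq S$. The *security number* $s(G)$ is the least size of a non-empty secure set, and the Secure Set problem asks whether $s(G)\le k$.

Verifying that a given set is secure is co-NP-complete [10], while Secure Set is fixed-parameter tractable in $k$ [6, 2]. The closest earlier work is that of Bliem and Woltran [3]. They proved that Secure Set is $\Sigma_2^P$-complete, that it is W[1]-hard when parameterized by the treewidth $w$, and they gave an algorithm with exponent $O(2^w)$. To our knowledge these results have not been improved. Their $\Sigma_2^P$-hardness proof produces non-planar graphs of unbounded degree and depends on an exact size budget, so it does not address approximation. Their treewidth results leave room for an algorithm with exponent $O(w)$.

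Our first main contribution is that it is $\Sigma_2^P$-hard to distinguish $s(G)\le n^{\varepsilon}$ from $s(G)>n^{1-\varepsilon}$. This holds on planar bipartite graphs and on bipartite graphs of bounded degree (Theorem 3). Since $V(G)$ is always secure, the trivial approximation ratio $n$ is essentially optimal, even with an NP oracle, unless the polynomial hierarchy collapses.

Our second main contribution determines how the exponent depends on treewidth (Theorem 11). Exponents exponential in a width parameter are known to be necessary under the Exponential Time Hypothesis (ETH) for coloring by clique-width [7] and for square coloring by treewidth [1]. Recent work treats ETH as refuted [16], and we do not use it. Instead, in the spirit of Lampis [13], we give reductions in both directions between Secure Set and satisfiability on tree decompositions. This equivalence needs no hypothesis. We also show that the base 2 in the exponent $2^w$ is optimal, even for treedepth and for approximation, provided that 3-Sat has no $2^{O(m^{1-\eta})}$-time algorithm for any $\eta>0$. A hypothesis of this form is used in [16] in place of ETH.

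Both contributions pass through an edge orientation problem with a quadratic capacity function. Its linear case is essentially the outdegree problem studied by Szeider [17] and used in [3]. From [3] we also take forbidden vertices, the idea of cancelling a defender by a forbidden twin, a biclique gadget that removes forbidden vertices, and the outline of the dynamic program. The recurrences in [3] need a repair, which we supply. We further use the exclusive-or crossover [15], the packing of clauses into digits of a few equations (as in [8]), and the addressing of many constraints through logarithmically many vertices (as in [14, 1]).

Section 2 fixes notation. Section 3 treats planar and bounded-degree graphs, Section 4 treats treewidth, and Section 5 lists open questions.

## 2 Background

We write $n=|V(G)|$, and $N[X]$ for $X$ together with all its neighbors. For vertex sets $S$ and $Z$ let
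$$\operatorname{val}_S(Z)=|Z\cap S|-|Z\setminus S|.$$
The *score* of $X\subseteq S$ is $\operatorname{val}_S(N[X])$. The elements of $N[X]\cap S$ are the *defenders* of $X$, and those of $N[X]\setminus S$ are its *attackers*. Thus $S$ is secure if and only if no subset has negative score. Singletons give the following.

**Observation 1.** If a secure set $S$ contains a vertex of degree $d$, then $|S|\ge (d+1)/2$. If $d\ge2$, then $S$ contains a neighbor of that vertex.

The problem Exact Secure Set asks for a secure set of size exactly $k\geq 1$, and Secure Set Verification asks whether a given set is secure. For a constant $0<\varepsilon<1/2$ we also consider a promise problem.

> **$\varepsilon$-Gap Secure Set**
> *Input:* A graph $G$ with $s(G)\le n^{\varepsilon}$ or $s(G)>n^{1-\varepsilon}$.
> *Question:* Is $s(G)\le n^\varepsilon$?

Any algorithm that approximates $s(G)$ within a factor $n^{1-2\varepsilon}$ solves this problem.

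We denote a tree decomposition by $(T,\chi)$, where $\chi(t)$ is the bag of node $t$. It is *nice* if the root and the leaves have empty bags and every non-leaf node introduces one vertex, forgets one vertex, or joins two children that have the same bag as itself. For a graph of treewidth $w$, a nice decomposition of width $w$ with $O((w+1)n)$ nodes can be computed in time $2^{O(w^3)}n$ [4, 12]. The *treedepth* $\operatorname{td}(G)$ is the least height, counted in vertices, of a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. The treewidth satisfies $\operatorname{tw}(G)<\operatorname{td}(G)$.

A tree decomposition of a CNF formula is one of the graph in which two variables are adjacent if they share a clause. Consider satisfiability when the input, of total length $L$, includes a tree decomposition with bags of size at most $p$. We define
$$\tau=\inf\{\delta>0:\text{ this problem is solvable in time }O(2^{\delta p}L^{d})\text{ for some constant }d\}.$$
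Standard dynamic programming gives $\tau\le1$. The primal pathwidth SETH of [13] would give $\tau=1$.

Finally, we need explicit expanders.

**Fact 2** ([9]; see [11, Section 8]). There is a constant $\gamma>0$ such that, for every $m$, one can construct in time polynomial in $m$ a graph with $m^2$ vertices and maximum degree at most 8 in which $|N[Z]|\ge(1+\gamma)|Z|$ whenever $|Z|\le m^2/2$.

## 3 Complexity of the Secure Set Problem on Sparse Graphs

The goal of this section is the following result.

**Theorem 3.** There is a constant $\Delta$ such that the following holds on planar bipartite graphs, and also on bipartite graphs of maximum degree at most $\Delta$. For every $0<\varepsilon<1/2$, the problem $\varepsilon$-Gap Secure Set is $\Sigma_2^P$-hard. Moreover, Secure Set and Exact Secure Set are $\Sigma_2^P$-complete.

We pass from quantified circuits to an orientation problem, then to secure sets that avoid forbidden vertices, and finally to plain secure sets.

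### 3.1 Hardness of Quadratic Orientation

Let $\Gamma$ be a graph with an integer $a_v$ for each vertex, and integers $b_e$ and $c_e\ge0$ for each edge. We call $c_e$ the *weight* of $e$. For $X\subseteq V(\Gamma)$, let $x_v\in\{0,1\}$ indicate whether $v\in X$, and put
$$f(X)=\sum_v a_vx_v+\sum_{e=uv}b_ex_ux_v .$$
Given an orientation of $\Gamma$, let $\operatorname{load}(X)$ be the total weight of the edges whose head is in $X$. The orientation is *feasible* if $\operatorname{load}(X)\le f(X)$ for all $X\subseteq V(\Gamma)$.

> **Quadratic Orientation**
> *Input:* A connected graph $\Gamma$ and numbers $a_v,b_e,c_e$ in unary.
> *Question:* Is there a feasible orientation?

**Lemma 4.** Quadratic Orientation is $\Sigma_2^P$-hard even if $\Gamma$ is planar with maximum degree at most 6 and all numbers have absolute value at most 4.

*Proof.* Let $\Phi(z,y)$ be a circuit of NOT gates and binary AND gates. Deciding whether $\exists z\,\forall y\colon\Phi(z,y)=0$ is $\Sigma_2^P$-complete. We may assume that every input feeds a NOT gate, and we write $\bar z_i$ for such a gate at $z_i$.

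We first translate $\Phi$ into equations of the forms $u=v$ and $u=v+v'$ over $\{0,1\}$, with addition in the integers. A *half adder* on $(u,v,s)$ has three further variables $p,g,r$ and the equations
$$u=p+g,\qquad v=g+r,\qquad s=p+r .$$
For each value of $(u,v)$ it has exactly one solution, and in this solution $g=u\wedge v$ and $s=u\oplus v$.

Take a variable for each input and each gate, and one more variable $\rho$.

- For a NOT gate $g$ with input $u$, add $\rho=u+g$.
- For an AND gate $g$ with inputs $u,v$, add a half adder as above, with fresh $p,r,s$.
- For the output $o$, add $o=\rho$.

The solutions with $\rho=1$ correspond to the inputs accepted by $\Phi$. The *graph* of the system, which joins variables that share an equation, is connected.

Next we make this graph planar. Give each equation private copies of its variables, and link the copies of each variable into a path by equalities. The graph now consists of disjoint triangles and equality edges, and its maximum degree is at most 4. From now on, $\rho$ is one fixed copy of $\rho$, and $z_i,\bar z_i$ are the copies in the triangle of $\rho=z_i+\bar z_i$.

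Place the vertices on a line, with the vertices of each triangle consecutive. Draw the triangles below the line without crossings. Draw the equality edges above it, with polynomially many crossings and only two edges through each crossing. Subdivide these edges by fresh copies, so that each crossing consists of two equalities $u=u'$ and $v=v'$ on four private variables, in cyclic order $u,v,u',v'$.

Replace these two equalities by a new variable $s$ and half adders on $(u,v,s)$, $(u,s,v')$ and $(v,s,u')$. They enforce $v'=u\oplus s=v$ and $u'=v\oplus s=u$, and they are solvable for all $u,v$. The graph of a half adder can be drawn in a triangular region with its three terminals at the corners. The three regions fit into the quadrilateral $uvu'v'$ with $s$ at its center. The resulting graph $\Gamma$ is therefore planar and connected, with maximum degree at most 6.

Give the edges $z_i\bar z_i$ weight 1 and all other edges weight 0. Read $X\subseteq V(\Gamma)$ as an assignment. Let $P(X)$ be the sum, over all equations, of the squared difference between the two sides, and put
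$$f(X)=P(X)+\sum_i(x_{z_i}+x_{\bar z_i})-x_\rho .$$
The equations are homogeneous and $x_v^2=x_v$, so $f$ has the required form. Each variable occurs in at most three equations and each edge in exactly one, so $|a_v|\le4$ and $|b_e|=2$.

An orientation determines the assignment to $z$ that makes the head of each edge $z_i\bar z_i$ true, and every assignment arises in this way. Let $t(X)$ be the number of tails of these edges that lie in $X$. Then
$$f(X)-\operatorname{load}(X)=P(X)+t(X)-x_\rho .$$
This is negative exactly if $X$ solves the system, contains $\rho$, and contains none of these tails. Such an $X$ exists if and only if $\Phi(z,y)=1$ for some $y$. Hence the orientation is feasible if and only if $\Phi(z,y)=0$ for all $y$. ∎

### 3.2 Hardness of Secure Set With Forbidden Vertices

We will construct incidence graphs of multigraphs. In these graphs, security has a simple description.

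**Definition 5.** A *signed multigraph* $M$ has a set of vertices, called *hubs*, and positive and negative edges. Parallel edges are allowed, but only negative edges may be loops. Its *incidence graph* $G_M$ has a vertex for each hub and each edge, and it joins each edge to its ends. The negative edges form the set $F\subseteq V(G_M)$ of *forbidden* vertices.

For a set $X$ of hubs, let $\operatorname{pos}(X)$ and $\operatorname{neg}(X)$ count the positive and negative edges with an end in $X$, and put
$$g(X)=|X|+\operatorname{pos}(X)-\operatorname{neg}(X).$$
For sets of hubs $X\subseteq U$, let $\operatorname{out}_U(X)$ be the set of hubs outside $U$ that are joined to $X$ by a positive edge. We call $U$ *stable* if $g(X)\ge|\operatorname{out}_U(X)|$ for all $X\subseteq U$. Finally, $S(U)$ consists of $U$ and all positive edges with an end in $U$.

**Lemma 6.** If $U$ is stable, then $S(U)$ is secure in $G_M$. Conversely, if $S$ is a non-empty secure set disjoint from $F$, then the hubs in $S$ form a non-empty stable set.

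*Proof.* Let $U$ be stable, let $Y\subseteq S(U)$, and let $X=Y\cap U$. The score of $X$ is $g(X)$. Each positive edge in $Y$ contributes at most one further attacker, namely an end outside $U$. If the edge has an end in $X$, this attacker lies in $\operatorname{out}_U(X)$. Otherwise the edge is itself a defender that is not in $N[X]$. So the score of $Y$ is at least $g(X)-|\operatorname{out}_U(X)|\ge0$.

Conversely, let $U$ be the set of hubs in $S$. It is non-empty by Observation 1. Let $X\subseteq U$, and suppose that $\mu$ of the positive edges with an end in $X$ are not in $S$. The score of $X$ is then $g(X)-2\mu$.

For each $h\in\operatorname{out}_U(X)$ choose a positive edge joining $h$ to $X$. These edges are distinct, so all but at most $\mu$ of them are in $S$. Adding such an edge to $X$ adds the attacker $h$ and no defender. Adding all of them that are in $S$ gives a set of score at most
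$$g(X)-2\mu-(|\operatorname{out}_U(X)|-\mu).$$
This score is non-negative, so $g(X)\ge|\operatorname{out}_U(X)|$. ∎

We now encode an instance $I$ of Quadratic Orientation. Call $I$ *normalized* if
$$\pi_v:=-a_v-\sum_{e\ni v}b_e\ \ge 0\qquad\text{for all }v.$$
To normalize $I$, attach to each vertex $v$ a leaf $v^\circ$ with $a_{v^\circ}=m$, $b_{vv^\circ}=-m$ and $c_{vv^\circ}=0$, where $m=\max(0,-\pi_v)$. This adds $m\,x_{v^\circ}(1-x_v)$ to $f$. The new term is non-negative and vanishes when $v^\circ\notin X$, so the answer is unchanged.

The main gadget is a *connector* between two hubs $u$ and $v$. It is a new hub with one negative loop, joined to each of $u$ and $v$ by one positive and one negative edge. A connector contributes 0 to $g(X)$ for every $X$. Nevertheless, each connector missing from $U$ is counted in $\operatorname{out}_U(X)$ when $u$ or $v$ is in $X$.

**Definition 7.** Let $I$ be normalized, and let $A=1+\max(0,\max_v a_v)$. The signed multigraph $M(I)$ starts with the hubs $V(\Gamma)$ and is built as follows.

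1. Add $1+\pi_v$ negative loops at each $v\in V(\Gamma)$.
2. For each edge $e=uv$, add $|b_e|$ edges between $u$ and $v$. They are positive if $b_e<0$ and negative if $b_e>0$.
3. For each edge $uv$, add $A$ connectors between $u$ and $v$.
4. For each edge $e=uv$ with $c_e>0$, add two hubs $e_u,e_v$, the *switches* of $e$. Join them by three positive edges and give each three negative loops. Add $c_e$ connectors between $u$ and $e_u$, and $c_e$ connectors between $v$ and $e_v$.

**Lemma 8.** One can compute in polynomial time an integer $k$ with $1\le k\le |V(G_{M(I)})|$ and the following properties. If $I$ is positive, then $G_{M(I)}$ has a secure set of size $k$ disjoint from $F$. If $I$ is negative, then it has no non-empty secure set disjoint from $F$.

*Proof.* The hubs $V(\Gamma)$ and the edges of steps 1 and 2 contribute to $g(X)$ the amount
$$-\sum_v\pi_vx_v-\sum_{e=uv}b_e(x_u+x_v-x_ux_v)=f(X\cap V(\Gamma)).$$
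Connectors contribute nothing. The switches of an edge contribute $0$, $1$ or $-1$ according as $X$ contains none, one or both of them.

*Positive instances.* Given an orientation, let $U$ consist of

- all of $V(\Gamma)$ and all connectors of step 3;
- for each edge $e$ with $c_e>0$ and tail $u$, the switch $e_u$ and the connectors between $u$ and $e_u$.

Step 4 is symmetric in $u$ and $v$, so $k:=|S(U)|$ does not depend on the orientation.

Let $X\subseteq U$ contain $j$ switches. Then $g(X)=f(X\cap V(\Gamma))+j$. Consider an edge $e$ with $c_e>0$, tail $u$ and head $v$. The missing switch $e_v$ lies in $\operatorname{out}_U(X)$ exactly if $e_u\in X$. Its $c_e$ connectors lie in $\operatorname{out}_U(X)$ exactly if $v\in X$. Hence
$$|\operatorname{out}_U(X)|=\operatorname{load}(X\cap V(\Gamma))+j .$$
If the orientation is feasible, then $U$ is stable, and $S(U)$ is secure by Lemma 6.

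*Negative instances.* By Lemma 6, it suffices to obtain a feasible orientation from a non-empty stable set $U$. We make four observations.

- If a connector $t$ between two hubs is in $U$, then both hubs are in $U$, because $g(\{t\})=0$.
- At most one switch of each edge is in $U$, because $g(\{e_u,e_v\})=-1$.
- If $e_u\in U$, then $u\in U$. Otherwise $\operatorname{out}_U(\{e_u\})$ would contain the other switch and $c_e\ge1$ connectors, whereas $g(\{e_u\})=1$.
- If $uv\in E(\Gamma)$ and $v\in U$, then $u\in U$. Otherwise $\operatorname{out}_U(\{v\})$ would contain $A$ connectors, whereas $g(\{v\})=a_v<A$.

By the first and third observations, $U$ meets $V(\Gamma)$. By the fourth and the connectivity of $\Gamma$, it contains $V(\Gamma)$.

Orient each edge $e$ with $c_e>0$ towards an end $v$ with $e_v\notin U$, and orient the other edges arbitrarily. The $c_e$ connectors between $v$ and $e_v$ are then outside $U$. So every $X\subseteq V(\Gamma)$ satisfies
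$$f(X)=g(X)\ge|\operatorname{out}_U(X)|\ge\operatorname{load}(X).\qquad∎$$

The graph $G_{M(I)}$ is bipartite. It arises from $\Gamma$ by replacing edges with series-parallel networks and attaching pendant vertices, so it is planar if $\Gamma$ is. Its maximum degree is bounded in terms of the maximum degree of $\Gamma$ and the numbers in $I$. Normalization also preserves planarity and such bounds. This already strengthens the result of [10].

**Corollary 9.** Secure Set Verification is co-NP-complete on planar bipartite graphs of bounded degree.

*Proof.* Apply Lemma 4 to a circuit without $z$-inputs. All weights are 0, so the set $S(U)$ in the proof of Lemma 8 consists of all non-forbidden vertices. It is secure if and only if the circuit is unsatisfiable. Membership in co-NP is clear. ∎

### 3.3 Hardness of Secure Set

Lemma 8 places no size restriction on the secure sets it excludes. We can therefore create a large gap by making forbidden vertices expensive.

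**Lemma 10.** Fix $0<\varepsilon<1/2$. From an instance $I$ of Quadratic Orientation with graph $\Gamma$, one can compute in polynomial time an integer $k\ge 1$ and two bipartite graphs $G_1,G_2$ with the following properties.

1. Let $G\in\{G_1,G_2\}$ have $n$ vertices. Then $k\le n^\varepsilon$. If $I$ is positive, then $G$ has a secure set of size $k$. If $I$ is negative, then $s(G)>n^{1-\varepsilon}$.
2. If $\Gamma$ is planar, so is $G_1$. Also $\operatorname{tw}(G_1)\le\max(\operatorname{tw}(\Gamma),7)$ and $\operatorname{td}(G_1)\le\operatorname{td}(\Gamma)+6$.
3. The maximum degree of $G_2$ is bounded in terms of the maximum degree of $\Gamma$ and the numbers in $I$, independently of $\varepsilon$.

*Proof.* Normalize $I$, and let $G_0$ and $k$ be the graph and the integer of Lemma 8. Put $n_0=|V(G_0)|$ and $R=(41n_0)^{\lceil1/\varepsilon\rceil}$. We attach a gadget at each $\varphi\in F$. Its purpose is that every secure set meeting the gadget, which includes $\varphi$, has more than $R$ elements.

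For $G_1$ we use the gadget of [3]: a new vertex $\varphi'$ and $2R$ new common neighbors of $\varphi$ and $\varphi'$. By Observation 1, a secure set meeting it contains $\varphi$ or $\varphi'$, and therefore has more than $R$ elements.

For $G_2$, take the graph of Fact 2 with $m=\lceil\sqrt{10R}\rceil$, and fix a constant $r$ with $(1+\gamma)^r\ge5$. Every set $Z$ of at most $R\le m^2/10$ vertices has at least $5|Z|$ vertices within distance $r$. Form a bipartite graph $Q$ on two copies of the vertex set, joining vertices in different copies if the originals are at distance at most $r$. Then $Q$ has at most $40R$ vertices and bounded degree. Treating its two sides separately shows that $|N_Q[Z]|\ge5|Z|$ whenever $|Z|\le R$.

Identify $\varphi$ with one vertex of a private copy of $Q$. Suppose that a set $S$ with $|S|\le R$ meets this copy in $Z\ne\emptyset$. Then $Z$ has at least $4|Z|$ attackers. It has at most $|Z|+2$ defenders, because $\varphi$ has at most two neighbors in $G_0$. So $S$ is not secure.

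In both graphs, subsets of $V(G_0)\setminus F$ have the same neighborhoods as in $G_0$. By Lemma 8, a positive instance yields a secure set of size $k\le n_0$, and a negative instance yields $s(G)>R$. Since $F\neq\emptyset$, we have $R\le n\le41n_0R$. Thus $41n_0\le n^\varepsilon$ and $R\ge n^{1-\varepsilon}$, which proves (1).

Each gadget is bipartite and attached at a single vertex, and the first gadget is planar. This gives bipartiteness, planarity and (3).

For the width bounds, let $K$ be a component of $G_1-V(\Gamma)$, where $\Gamma$ is the graph before normalization. The neighbors of $K$ form a single vertex or an edge of $\Gamma$. Delete from $K$ its two switches or its leaf $v^\circ$, if present. Each remaining component contains at most one hub, a connector. After deleting that hub as well, only single vertices and copies of $K_{2,2R}$ remain, and these have treedepth at most 3. Hence $\operatorname{td}(K)\le6$.

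We can hang a forest of height 6 for $K$ below the lowest neighbor of $K$ in a forest for $\Gamma$. Likewise, we can add the neighbors of $K$ to all bags of a decomposition of $K$ with bags of size at most 6, and attach it to a decomposition of $\Gamma$. This proves (2). ∎

*Proof of Theorem 3.* Hardness follows from Lemmas 4 and 10. For membership in $\Sigma_2^P$, guess $S$ and check all of its subsets universally. ∎

## 4 Complexity of Secure Set Parameterized by Treewidth

Let $\xi(w)$ be the infimum of all $d$ such that Secure Set can be solved in time $O(n^d)$ on graphs of treewidth at most $w$. Recall the constant $\tau$ from Section 2.

**Theorem 11.**

(a) Secure Set and Exact Secure Set can be solved in time $2^{2^{O(w)}}n^{2^{w+2}+O(1)}$ on graphs of treewidth $w$.

(b) There are absolute constants $c,c'>0$ such that, for all sufficiently large $w$,
$$c\,\tau\,2^w\ \le\ \xi(w)\ \le\ (c'\tau+o(1))\,2^w .$$
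In particular, $\xi(w)=\Theta(2^w)$ if $\tau>0$, and $\xi(w)=o(2^w)$ if $\tau=0$.

(c) Assume that 3-Sat with $m$ clauses has no $2^{O(m^{1-\eta})}$-time algorithm for any $\eta>0$. Then there are no constants $C>0$, $0<\beta<2$ and $0<\varepsilon<1/2$ such that $\varepsilon$-Gap Secure Set can be solved in time $2^{2^{Cw}}n^{C\beta^w}$ on bipartite graphs of treedepth at most $w$.

Part (a) is the upper bound of [3], with a repaired proof. We begin with the lower bounds, then treat verification, and finally prove the upper bounds.

### 4.1 Hardness of Secure Set Parameterized by Treewidth

The idea is that $q$ vertices suffice to let the attacked set choose which of $2^q$ inequalities it tests.

**Definition 12.** A *$q$-system* consists of a rooted tree $T$ with at most two children per node. Each node owns some 0/1 variables and at most $2^q$ linear inequalities, with integer coefficients in unary. An inequality owned by $t$ uses only variables owned by $t$ or by its parent.

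**Lemma 13.** For $q\ge2$, solvability of a $q$-system reduces to Quadratic Orientation in time polynomial in $q$ and the size of the system. The resulting graph satisfies $\operatorname{tw}(\Gamma)\le q+5$. If $T$ has one node, then $\operatorname{td}(\Gamma)\le q+4$.

*Proof.* Using the literals $z$ and $\bar z=1-z$, write each inequality $j$ as
$$\sum_{\lambda\text{ true}}\alpha_{j\lambda}\le B_j,\qquad \alpha_{j\lambda}\ge0,$$
where $\lambda$ ranges over literals. We may assume that all $B_j$ equal one number $B\ge0$. To arrange this, add to inequality $j$ a fresh variable, owned by the same node, both of whose literals have coefficient $B-B_j$.

Let $t(j)$ be the owner of $j$. Give each inequality an *address* in $\{0,1\}^q$, so that inequalities with the same owner have different addresses. Put $W=1+\max_\lambda\sum_j\alpha_{j\lambda}$.

The graph $\Gamma$ has the following vertices:

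- address vertices $p_1,\dots,p_q$;
- a vertex $\rho_t$ for each node $t$;
- a vertex $m_\lambda$ for each literal $\lambda$;
- a vertex $y_{j\lambda}$ whenever $\alpha_{j\lambda}>0$.

It has edges $m_\lambda m_{\bar\lambda}$ of weight $W$ and edges $m_\lambda y_{j\lambda}$ of weight $\alpha_{j\lambda}$. Edges of weight 0 join each $y_{j\lambda}$ to $\rho_{t(j)}$, and each address vertex to all other vertices. In particular, $\Gamma$ is connected.

Let $D_j(X)$ be $1-x_{\rho_{t(j)}}$ plus the Hamming distance between $(x_{p_1},\dots,x_{p_q})$ and the address of $j$. This is an affine function with non-negative integer values. Define
$$f(X)=B\sum_t x_{\rho_t}+W\sum_\lambda x_{m_\lambda}+W\sum_{j,\lambda}x_{y_{j\lambda}}D_j(X),$$
which has the required form. We claim that the system is solvable if and only if there is a feasible orientation.

*"Only if" direction.* Fix a solution. Orient $m_\lambda m_{\bar\lambda}$ towards the true literal. Orient $m_\lambda y_{j\lambda}$ towards $y_{j\lambda}$ if $\lambda$ is true, and towards $m_\lambda$ otherwise. Every vertex then has load at most $W$, and only the vertices $m_\lambda$ and $y_{j\lambda}$ can have positive load.

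Let $X\subseteq V(\Gamma)$. The load of $m_\lambda\in X$ is covered by its own term in $f$. The same holds for $y_{j\lambda}\in X$ if $D_j(X)\ge1$. For each node $t$, at most one inequality $j$ owned by $t$ has $D_j(X)=0$, and in that case $\rho_t\in X$. The vertices $y_{j\lambda}$ of this inequality have total load at most $B$, which is covered by $Bx_{\rho_t}$. So the orientation is feasible.

*"If" direction.* Fix a feasible orientation, and call $\lambda$ true if $m_\lambda$ is the head of $m_\lambda m_{\bar\lambda}$. Since $f(\{m_\lambda\})=W$, for true $\lambda$ every edge $m_\lambda y_{j\lambda}$ points to $y_{j\lambda}$.

Given $j$, let $X$ consist of $\rho_{t(j)}$, all vertices $y_{j\lambda}$, and the vertices $p_i$ for which bit $i$ of the address of $j$ is 1. Then
$$\sum_{\lambda\text{ true}}\alpha_{j\lambda}\le\operatorname{load}(X)\le f(X)=B .$$

*Width.* Give each node $t$ a bag containing the address vertices, $\rho_t$, and $\rho_{t'}$ for the children $t'$ of $t$. For each variable $z$ owned by $t$, attach a copy of this bag extended by $m_z$ and $m_{\bar z}$. To the extended bag attach, for each $y_{j\lambda}$ with $\lambda\in\{z,\bar z\}$, a further copy extended by $y_{j\lambda}$. Since $t(j)$ is $t$ or a child of $t$, this is a tree decomposition of $\Gamma$. Its bags have size at most $q+6$.

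If $T$ has one node $t$, delete the address vertices and $\rho_t$. Each remaining component becomes edgeless once its two vertices $m_z,m_{\bar z}$ are deleted. Hence $\operatorname{td}(\Gamma)\le q+4$. ∎

**Lemma 14.** Fix $0<\varepsilon<1/2$, and let $q\ge2$ be part of the input. The following problems reduce to $\varepsilon$-Gap Secure Set on bipartite graphs.

1. Satisfiability, for inputs of length $L$ with a tree decomposition with bags of size at most $p$. The reduction takes time $(qL\,2^{p/2^q})^{O(1)}$, and the graph has treewidth at most $q+5$.
2. 3-Sat with $m$ clauses. The reduction takes time $(qm\,2^{m/2^q})^{O(1)}$, and the graph has treedepth at most $q+10$.

The constants in the exponents depend only on $\varepsilon$.

*Proof.* By Lemmas 13 and 10, it suffices to construct equivalent $q$-systems within these time bounds, with a single node in the second case.

(1) The variables of each clause lie in a common bag. By duplicating nodes, we may assume that the decomposition is rooted with at most two children per node, and that each clause is assigned to its own node whose bag contains its variables.

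Node $t$ owns a copy $z^t$ of each variable $z\in\chi(t)$. If a clause is assigned to $t$, then $t$ owns the inequality saying that the copies of its literals sum to at least 1.

If $t$ has a parent $t'$, split $\chi(t)\cap\chi(t')$ into at most $2^{q-2}$ blocks of size at most $\lceil p/2^{q-2}\rceil$. For each block $z_0,z_1,\dots$, node $t$ owns the equation
$$\sum_i2^iz_i^t=\sum_i2^iz_i^{t'},$$
written as two inequalities. Thus $t$ owns at most $2^{q-1}+1\le 2^q$ inequalities, with coefficients at most $2^{4p/2^q}$ in absolute value. Binary representations are unique, and the bags containing a variable form a subtree. So the equations hold exactly if all copies of each variable agree.

(2) By repeating literals, assume that every clause has exactly three. Give each clause two fresh variables, and let $\sigma\in\{0,\dots,5\}$ be the sum of these and its three literals. The clause is satisfied if and only if the fresh variables can be chosen so that $\sigma=3$.

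Split the clauses into at most $2^{q-1}$ blocks of size at most $\lceil m/2^{q-1}\rceil$. For a block with sums $\sigma_0,\sigma_1,\dots$, use the equation $\sum_i6^i\sigma_i=3\sum_i6^i$. By uniqueness of base-6 representations, it holds exactly if all $\sigma_i$ equal 3. This gives at most $2^q$ inequalities, with coefficients $2^{O(1+m/2^q)}$. ∎

*Proof of the lower bound in Theorem 11(b).* Fix $w\ge7$ and apply Lemma 14(1) with $q=w-5$ and $\varepsilon=1/3$. Suppose that Secure Set at treewidth at most $w$ is solvable in time $O(n^d)$, where $d\ge1$. Running this algorithm with $k=\lfloor n^{1/3}\rfloor$ decides satisfiability in time $O((L\,2^{p/2^q})^{c_0d})$, for an absolute constant $c_0$. Hence
$$\tau\le c_0\,2^{5-w}\max(\xi(w),1).$$
If $\tau>0$, this gives $\xi(w)\ge\tau2^w/(32c_0)$ for large $w$. If $\tau=0$, there is nothing to prove. ∎

*Proof of Theorem 11(c).* Suppose that such an algorithm exists. We may assume $C\ge1$ and $\beta=2^{1-\eta}$ with $0<\eta<1$. Put $\theta=1/(2C)$, and apply Lemma 14(2) with $q=\lceil\theta\log_2m\rceil+2$.

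The reduction time and $n$ are both $2^{O(m^{1-\theta})}$. For $w=q+10$ we have $2^{Cw}=O(m^{1/2})$ and $\beta^w=O(m^{\theta(1-\eta)})$. So 3-Sat is solved in time
$$2^{O(m^{1/2}+m^{1-\theta}m^{\theta(1-\eta)})}=2^{O(m^{1-\theta\eta})},$$
contrary to the assumption. ∎

The same reductions give bounds under other assumptions.

**Corollary 15.** For every $0<\varepsilon<1/2$, the problem $\varepsilon$-Gap Secure Set is W[1]-hard when parameterized by treewidth. It has no $n^{2^{o(\operatorname{td})}}$-time algorithm unless 3-Sat is solvable in time $2^{m^{o(1)}}$.

*Proof.* The existence of a $\kappa$-clique in a graph with $\nu$ vertices is expressed by a CNF formula of polynomial size on $\kappa\lceil\log_2\nu\rceil$ variables. It has one clause for each pair of positions and each pair of binary codes that does not name an edge. Apply Lemma 14(1) with a single bag and $q=\lceil\log_2\kappa\rceil+2$.

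For the second claim, apply Lemma 14(2) with $q=\lceil\log_2m\rceil+2$. The graph has polynomial size and treedepth $O(\log m)$. ∎

### 4.2 Compact Tables for Secure Set Verification

The dynamic program in the arXiv version of [3] stores one score for each subset of $S$ in a bag. It does not record which bag vertices are already in the neighborhood, and this information is needed. For example, take the path $u_1vu_2$ with $S=\{v\}$, and introduce $v$ last. The introduce rule of [3] gives $\{v\}$ the score $1$ instead of $-1$.

Recording this information directly would require more than $O(2^w)$ large integers per table. We show that a pruning step restores that bound.

Fix $S$ and a nice tree decomposition of width $w$. Let $V_t$ be the union of the bags at and below $t$, and let $V_t^-=V_t\setminus\chi(t)$. No edge joins $V_t^-$ to a vertex outside $V_t$. The *record* of $Y\subseteq S\cap V_t$ at $t$ is
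$$\big(Y\cap\chi(t),\ \ N[Y]\cap\chi(t),\ \ \operatorname{val}_S(N[Y]\cap V_t^-)\big).$$
We compute a *table* of triples at each node from the tables of its children.

**Leaf node.** Generate $(\emptyset,\emptyset,0)$.

**Introduce node** for $v$. From $(X,D,s)$ generate $(X',\,D\cup(N[X']\cap\chi(t)),\,s)$ for $X'=X$. If $v\in S$, do so also for $X'=X\cup\{v\}$.

**Forget node** for $v$. From $(X,D,s)$ generate $(X\setminus\{v\},\,D\setminus\{v\},\,s+\operatorname{val}_S(D\cap\{v\}))$.

**Join node.** From $(X,D_1,s_1)$ at one child and $(X,D_2,s_2)$ at the other, generate $(X,\,D_1\cup D_2,\,s_1+s_2)$.

At every node we then *prune*. We discard $(X,D,s)$ if some generated triple $(X,D',s')$ has $s'<s-(w+1)$, or has $D'=D$ and $s'<s$.

**Lemma 16.** The table at the root consists of the triple $(\emptyset,\emptyset,s^*)$, where $s^*$ is the minimum score of a subset of $S$.

*Proof.* An introduced vertex has no neighbor in $V_t^-$. At a join node, the sets $V^-$ of the two children are disjoint and non-adjacent. Hence each rule computes the record of a set from the records of its restrictions to the children. By induction, every generated triple is the record of some set.

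Let $Y^*\subseteq S$ have minimum score. We show by induction that the record $(X,D,s)$ of $Y^*\cap V_t$ is in the table at $t$. By the induction hypothesis it is generated. Suppose it is discarded because of $(X,D',s')$, which is the record of some $Y'$.

Replace $Y^*$ by $(Y^*\setminus V_t)\cup Y'$. The part of the neighborhood outside $V_t$ is unchanged. The contribution of $V_t^-$ to the score changes by $s'-s$. The contribution of $\chi(t)$ changes by at most $w+1$, and not at all if $D'=D$. So the score decreases, a contradiction.

At the root, the third entry of a record is the score, and pruning keeps only the least one. ∎

After pruning, a table is described by two kinds of data:

- for each $X$, the least third entry among the triples with first entry $X$, if there are any; this is an integer in $[-n,n]$;
- for each pair $(X,D)$, either its offset from that integer, which lies in $\{0,\dots,w+1\}$, or a mark that the pair is absent.

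So a table needs at most $2^{w+1}$ large integers and $2^{O(w)}$ further bits.

### 4.3 From Secure Set Back to Satisfiability

The *state* of a set $S$ at node $t$ consists of $S\cap\chi(t)$, the number $|S\cap V_t^-|$, and the table at $t$. It is determined by the states at the children and, at an introduce node, by whether the new vertex is in $S$. At a join node, the two children must agree on $S\cap\chi(t)$.

The labelings of the nodes by states that obey these rules correspond exactly to the sets $S\subseteq V(G)$. By Lemma 16, the state at the root tells us the size of $S$ and whether $S$ is secure.

*Proof of Theorem 11(a).* The number of possible states at a node is at most
$$2^{w+1}(n+1)(2n+1)^{2^{w+1}}(w+3)^{4^{w+1}}=2^{2^{O(w)}}n^{2^{w+1}+1}.$$
Compute all attainable states bottom-up, trying all pairs at join nodes, and inspect the states at the root. ∎

**Lemma 17.** Given an instance of Secure Set and a nice tree decomposition of width $w$ with $O((w+1)n)$ nodes, one can construct in time $2^{O(w)}n^{O(1)}$ an equivalent CNF formula, together with a tree decomposition whose bags have size $O(2^w\log n)+2^{O(w)}$. All implied constants are absolute.

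*Proof.* Encode a state by $\ell=O(2^w\log n)+2^{O(w)}$ bits as above, and introduce a block of $\ell$ variables for each node.

One fixed Turing machine can check that the state at a node follows from the states at its children. Its input consists of these at most three states, the node type, and the graphs induced by the bags involved. For each $X$, and then for each $(X,D)$, it enumerates the generated triples, keeps the least relevant value, and compares the result with the claimed table. It never stores the unpruned table, so it uses space $O(\ell)$ and time $\ell^{O(1)}$. At the root it also checks that $s^*\ge0$ and $1\le|S|\le k$.

For each node, write the Cook–Levin tableau of this computation as a CNF formula. It has $\ell^{O(1)}$ rows of $O(\ell)$ variables. Each clause involves only two consecutive rows and the blocks of the node and its children. The conjunction of these formulas is satisfiable exactly if the instance is positive.

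Give each node a bag containing its own block and the blocks of its children. Attach to it a path of bags, each containing these blocks and two consecutive rows of its tableau. This is a tree decomposition with bags of size $O(\ell)$. ∎

*Proof of the upper bound in Theorem 11(b).* Let $\delta>\tau$, and choose $d\ge1$ such that satisfiability is solvable in time $O(2^{\delta p}L^d)$. By Lemma 17, there is an absolute constant $c'$ such that, for each fixed $w$, Secure Set is solvable in time $O(n^{c'\delta2^w+c'd})$. The number $d$ does not depend on $w$, so $\limsup_{w\to\infty}\xi(w)/2^w\le c'\delta$. Letting $\delta$ tend to $\tau$ completes the proof. ∎

## 5 Conclusion

We have shown that the $\Sigma_2^P$-hardness of Secure Set survives approximation within $n^{1-\varepsilon}$, on planar bipartite graphs and on bipartite graphs of bounded degree. For treewidth $w$, the best exponent is $\Theta(2^w)$ exactly if satisfiability needs time exponential in the treewidth.

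Several questions remain. Our reductions preserve planarity and bounded degree simultaneously only until the forbidden vertices are removed. We do not know the complexity of Secure Set on planar graphs of bounded degree, or even whether their security number is bounded in terms of the degree. We have not optimized the constant $\Delta$, and it would be interesting to find the least degree at which the problem is $\Sigma_2^P$-hard. Finally, our graphs have large feedback vertex sets, so the optimal exponent for that parameter is open.

## References

1. A. Agrawal, D. Marx, D. Neuen, J. Slusallek. Computing square colorings on bounded-treewidth and planar graphs. *Proc. SODA*, 2023. arXiv:2211.04458.
2. K. Amano, K. M. Oo, Y. Otachi, R. Uehara. Secure sets and defensive alliances in graphs: a faster algorithm and improved bounds. *IEICE Trans. Inf. Syst.* E98-D(3):486–489, 2015.
3. B. Bliem, S. Woltran. Complexity of secure sets. *Algorithmica* 80, 2018. arXiv:1411.6549.
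4. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25(6):1305–1317, 1996.
5. R. C. Brigham, R. D. Dutton, S. T. Hedetniemi. Security in graphs. *Discrete Appl. Math.* 155(13):1708–1714, 2007.
6. R. I. Enciso, R. D. Dutton. Parameterized complexity of secure sets. *Congr. Numer.* 189:161–168, 2008.
7. F. V. Fomin, P. A. Golovach, D. Lokshtanov, S. Saurabh, M. Zehavi. Clique-width III: Hamiltonian cycle and the odd case of graph coloring. *ACM Trans. Algorithms* 15(1), 2019.
8. F. V. Fomin, F. Panolan, M. S. Ramanujan, S. Saurabh. On the optimality of pseudo-polynomial algorithms for integer programming. *Proc. ESA*, 2018.
9. O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. Syst. Sci.* 22(3):407–420, 1981.
10. Y. Y. Ho. *Global Secure Sets of Trees and Grid-like Graphs*. PhD thesis, University of Central Florida, 2011.
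11. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43(4):439–561, 2006.
12. T. Kloks. *Treewidth: Computations and Approximations*. LNCS 842, Springer, 1994.
13. M. Lampis. The primal pathwidth SETH. *Proc. SODA*, 1494–1564, 2025.
14. M. Lampis, V. Mitsou. Treewidth with a quantifier alternation revisited. *Proc. IPEC*, 2017.
15. W. F. McColl. Planar crossovers. *IEEE Trans. Comput.* C-30(3):223–225, 1981.
16. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
17. S. Szeider. Not so easy problems for tree decomposable graphs. arXiv:1107.1177, 2011.
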